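# Curvatures of Jacobi curves and linearization of optimal control problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The curvatures of the Jacobi curve of an extremal determine the linearization of an optimal control problem along that extremal. We study what they determine about the nonlinear problem. We prove that a control-affine problem with quadratic cost is locally equivalent to a linear-quadratic problem if and only if its extremals all have the same curvatures. This holds for any dimension, any number of controls and any Young diagram. In particular, linear-quadratic problems are the only problems of constant curvature in this class, and zero curvature characterizes chains of integrators with Euclidean cost. For general fibrewise convex Hamiltonians we show that all differential invariants are generated by the curvatures, the third fibre derivative of the Hamiltonian and one Levi bracket.

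## 1. Statement of the problem and main results

Let $M$ be an $m$-dimensional manifold. Let $H(t,x,p)$ be a smooth Hamiltonian on an open subset of $\mathbb R\times T^*M$ with $H_{pp}\ge0$. The maximized Hamiltonian of an optimal control problem has this property wherever it is smooth. The main example is the problem
$$\dot x=X_0(t,x)+\sum_{i=1}^r u_iX_i(t,x),\qquad \int\Big(\tfrac12|u|^2-U(t,x)\Big)dt\to\min,\tag{1.1}$$
where $X_1,\dots,X_r$ span a distribution $D$ of rank $r$. Its Hamiltonian is
$$H=\tfrac12\sum_{i=1}^r h_i^2+h_0+U,\qquad h_i=\langle p,X_i\rangle .$$
This class includes Riemannian and sub-Riemannian geodesic problems and mechanical systems. A problem is *linear-quadratic* if $H$ is a polynomial of degree at most two in $(x,p)$.

Fix an open interval $I$ and an open set $N$ of *extremals*, that is, trajectories of $\vec H$ defined on $I$. Evaluation at time $t$ identifies $N$ with an open subset of $T^*M$. It gives $N$ the symplectic form $\sigma=dp\wedge dx$, which does not depend on $t$, and a projection $\pi_t:N\to M$. The *Jacobi curve* of $\lambda\in N$ is the curve
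$$\Lambda(t)=\ker d_\lambda\pi_t$$
in the Lagrange Grassmannian of $T_\lambda N$. Its velocity is the quadratic form $H_{pp}$. A prime denotes the time derivative on $N$; on $T^*M$ this is the operator $\partial_t+L_{\vec H}$.

Two problems are *locally equivalent* if a local symplectomorphism between their manifolds of extremals matches the distributions $\Lambda(t)$ for all $t$. A fibre-preserving symplectic map of cotangent bundles is locally the lift of a diffeomorphism composed with a translation by an exact form. So equivalence amounts to a change of variables $x\mapsto\varphi(t,x)$ and a shift $p\mapsto p+d_xF(t,x)$. For (1.1), this is a state-feedback transformation together with the addition of a total derivative to the cost.

Jacobi curves were introduced in [AG, AZ] as a source of invariants for this equivalence. Their own classification is known. Let $\Lambda^{(i)}(t)$ be the span of the derivatives of order at most $i$ of sections of $\Lambda(t)$. The curve is *ample* if $\Lambda^{(i)}$ is the whole space for large $i$. It has the *Young diagram* $n_1\ge\dots\ge n_r\geq 1$ if it is ample and, for all $t$ and all $i\ge1$,
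$$\dim\Lambda^{(i)}-\dim\Lambda^{(i-1)}=\#\{a:n_a\ge i\}.$$
Every ample curve has a Young diagram near a generic instant. **We assume throughout that the Jacobi curves of the extremals in $N$ have one and the same Young diagram.**

Let $K$ be the group of orthogonal $r\times r$ matrices $k$ with $k_{ab}=0$ for $n_a\ne n_b$, and let $\mathfrak k$ be its Lie algebra. The next result is due to Zelenko [Z] for $r=1$ and to Zelenko and Li [ZL] in general. We need it in a slightly different form, which is derived in the Appendix.

**Proposition 1.** *There are curves $E_1(t),\dots,E_r(t)$ in $T_\lambda N$, unique up to a constant matrix in $K$, with the following properties.*

1. *The vectors $E_a^{(i)}$, $0\le i<2n_a$, form a basis, and those with $i<n_a$ span $\Lambda(t)$.*
2. *If $i+j<2\max(n_a,n_b)$, or if $i+j=2n_a=2n_b$, then*
$$\sigma(E_a^{(i)},E_b^{(j)})=(-1)^{n_a-1-j}\,\delta_{ab}\,\delta_{i+j,\,2n_a-1}.\tag{1.2}$$

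*They satisfy the structural equation*
$$E_a^{(2n_a)}=\sum_b\ \sum_{j<2\min(n_a,n_b)}R^j_{ab}(t)\,E_b^{(j)}.\tag{1.3}$$
*The coefficients of $\sigma$ in this basis are universal polynomials in the $R^j_{ab}$ and their derivatives. Two curves are symplectically equivalent if and only if their matrices $R^j(t)$ are conjugate by one constant element of $K$.*

We call this basis a *canonical frame*, and we call the matrices $R^j$ the *curvatures*. They carry the same information as the curvatures of [Z, ZL].

Proposition 1 concerns one extremal at a time, and it leaves two questions about the control problem. Which of its invariants are seen by the Jacobi curves? Which problems have constant, or zero, curvature? Barilari and Rizzi [BR1] use linear-quadratic problems as the constant curvature models of comparison geometry, so the second question asks whether there are other models.

The earlier results that we know concern special situations. The Riemannian case is classical. Serres [S] studied nonlinear systems on surfaces and showed that zero curvature does not make them trivializable. Clelland, Moseley and Wilkens [CMW] computed invariants of control-affine problems with one control and two or three states. In [BR2] the curvature is identified with a part of the curvature of an Ehresmann connection. The closest result is due to Doubrov and Zelenko [DZ]: a scalar Lagrangian of order $n\ge3$ with vanishing Wilczynski invariants is contact equivalent to $(y^{(n)})^2$, up to a constant factor and a divergence. There the cost is arbitrary, but the control system is a single chain of integrators from the outset.

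Our answer to the first question involves two more objects. One is the *Cartan tensor* $C=H_{ppp}$, viewed as a map $\Lambda\to S^2(TN/\Lambda)$. The other is the *Levi bracket*
$$\Gamma_{ab}=[E_a^{(n_a)},E_b^{(n_b)]}\ \bmod\Lambda^{(1)}.$$
For (1.1) we have $C=0$, and $\Gamma$ is the usual obstruction to the involutivity of $D$. The components of $R^j$, $C$ and $\Gamma$ are functions on the principal $K$-bundle $\mathcal F\to I\times N$ of canonical frames.

**Theorem 1.** *The bundle $\mathcal F$ has a canonical absolute parallelism. Two problems are locally equivalent if and only if their parallelisms are matched by a local diffeomorphism preserving $t$. All structure functions of the parallelism are polynomials, depending only on the Young diagram, in the components of $R^j$, $C$, $\Gamma$ and their iterated derivatives along the parallelism.*

In particular, for (1.1) with scalar control, the $m$ curvatures of [Z] generate all differential invariants of the control problem. Our main result answers the second question.

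**Theorem 2.** *A problem (1.1) is locally equivalent to a linear-quadratic problem if and only if the Jacobi curves of nearby extremals are symplectically equivalent. In that case it is locally equivalent to every linear-quadratic problem with the same Jacobi curve. If (1.1) is autonomous, it can be made linear-quadratic by a transformation that does not depend on time.*

No assumption is made on the brackets of the fields $X_i$ beyond ampleness. The involutivity of $D$ and the feedback linearizability of the control system are parts of the conclusion.

**Corollary 1.** *(a) A problem (1.1) has zero curvatures if and only if it is locally equivalent to*
$$\tfrac12\int\sum_{a=1}^r\big(y_a^{(n_a)}\big)^2dt\to\min .$$
*(b) Let $q_1(t),\dots,q_m(t)$ be smooth functions. Up to local equivalence, exactly one problem (1.1) with scalar control has them as modified principal curvatures, in the sense of [Z], along all its extremals. This problem is*
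$$\tfrac12\int\Big(\big(y^{(m)}\big)^2+\sum_{i=1}^m q_i(t)\big(y^{(m-i)}\big)^2\Big)dt\to\min .$$

Both parts follow from Theorem 2, because the displayed problems have the stated curvatures. There is also a global statement.

**Corollary 2.** *Let (1.1) be autonomous, with $M$ connected and $\vec H$ complete. Suppose that the Jacobi curves of all extremals are ample and pairwise equivalent. Then the universal cover of $M$ is $\mathbb R^m$, and the lifted problem is linear-quadratic after a total derivative is added to the cost.*

**Remark.** The hypothesis of Theorem 2 concerns an open set of extremals, and not a single energy level. Round spheres, for instance, do not satisfy it.

The assumption that the cost is quadratic in $u$ cannot be dropped, even for linear dynamics. Consider $\int\exp\big(\dot z+\frac12(y^{(n)})^2\big)dt$. Along an extremal the exponent is constant and $y^{(2n)}=0$. Hence $y^{(n)}\delta y^{(n)}$ is the derivative of a linear function of $\delta y,\dots,\delta y^{(n-1)}$. Adding this function to $\delta z$ turns the second variation into a constant multiple of $\int\big((\delta\dot z)^2+(\delta y^{(n)})^2\big)dt$. So the curvatures vanish, although $C\ne0$.

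Theorems 1 and 2 are proved in Sections 2 and 3. Both rest on an algebraic statement, Proposition 2, which is proved in Section 4.

## 2. Proof of Theorem 1

Let $V$ be the Euclidean space with orthonormal basis $v_a^i$, $0\le i<2n_a$. Put
$$L=\operatorname{span}\{v_a^i:i<n_a\},\qquad L^+=\operatorname{span}\{v_a^i:i\le n_a\},\qquad fv_a^i=v_a^{i+1},$$
where $v_a^{2n_a}=0$. The group $K$ acts on $V$ through the index $a$. The algebra $\mathfrak{gl}(V)$ acts naturally on $\mathcal T=\operatorname{Hom}(\wedge^2V,V)$, and we denote this action by a dot. For $\kappa\in\operatorname{Hom}(V,\mathfrak{gl}(V))$ define $\delta\kappa\in\mathcal T$ by
$$\delta\kappa(u,y)=\kappa(u)y-\kappa(y)u.$$

**Lemma 1.** *(a) The map $\delta$ is injective on $\operatorname{Hom}(V,\mathfrak k)$.*

*(b) If $\Omega\in\operatorname{Hom}(\wedge^2V,\mathfrak k)$ and the cyclic sum of $\Omega(u,y)z$ vanishes, then $\Omega=0$.*

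**Proof.** A trilinear form that is symmetric in its first two arguments and skew in its last two is zero. This gives (a).

For (b), note that $\mathfrak k$ preserves $L$ and $L^\perp$ and acts faithfully on each. Take $u,y\in L$ and $z\in L^\perp$. The $L^\perp$-component of the identity gives $\Omega(L,L)=0$. The $L$-component gives $\Omega(z,u)y=\Omega(z,y)u$, so $\Omega(L^\perp,L)=0$ as in (a). Exchanging $L$ and $L^\perp$ gives $\Omega(L^\perp,L^\perp)=0$. $\Box$

For $T\in\mathcal T$ and $y\in L$, let $A(y)_{ab}$ be the coefficient of $v_b^{n_b}$ in $T(y,v_a^{n_a})$. Consider the conditions
$$T(L,L)\subset L,\qquad T(L^+,L^+)\subset L^+,\qquad A(y)\ \text{is skew for all }y\in L.\tag{2.1}$$

**Proposition 2.** *Suppose that $f^j\cdot T$ satisfies (2.1) for all $j\ge0$, where $f^j\cdot$ means the action of $f$ applied $j$ times. Then $T=\delta\kappa$ with $\kappa\in\operatorname{Hom}(V,\mathfrak k)$. If the matrices $A(y)$ of all the $f^j\cdot T$ lie in a subalgebra $\mathfrak h\subset\mathfrak k$, then $\kappa$ takes values in $\mathfrak h$.*

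Choose canonical frames depending smoothly on $\lambda$, and regard them as isomorphisms $E=E(t):V\to T_\lambda N$. By (1.3),
$$E'=E(f+\rho),$$
where $\rho v_a^{2n_a-1}=\sum R^j_{ab}v_b^j$ and $\rho$ kills the other basis vectors. Define the structure function $T(t,\lambda)\in\mathcal T$ by $[Eu,Ey]=E\,T(u,y)$. Differentiating this relation in $t$ gives
$$T'=-(f+\rho)\cdot T+\delta(\partial\rho),\tag{2.2}$$
where $\partial\rho(u)$ is the derivative of $\rho$ along $Eu$. If $E$ is replaced by $Ek$, with $k:N\to K$ and $k(\lambda_0)=1$, then at $\lambda_0$ the structure function changes by $\delta(\partial k)$.

Give $v_a^i$ the *weight* $i-n_a$ and the *order* $i$. By the range of summation in (1.3), $\rho$ raises neither. The weight of a component of $T$ is the sum of the weights of its two arguments minus the weight of its value. Its order is defined in the same way. A component of $f\cdot T$ of weight $d$ involves only components of $T$ of weight $d+1$. A component of $\rho\cdot T$ of weight $d$ involves only components of weight at most $d$. The same holds for orders.

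**Lemma 2.** *Let $\mathfrak h\subset\mathfrak k$ be a subalgebra. Suppose that $\mathfrak h=\mathfrak k$, or that all matrices $A(y)$ of $T(t,\lambda)$ lie in $\mathfrak h$. Consider a point where $T\perp\delta\operatorname{Hom}(V,\mathfrak h)$. There the components of $T$ are linear combinations of the components of $\partial(\rho^{(l)})$, $C^{(l)}$, $\Gamma^{(l)}$, $l\ge0$. The coefficients are universal polynomials in the $\rho^{(l)}$.*

**Proof.** Write (2.1), together with $A(y)\in\mathfrak h$ if $\mathfrak h\ne\mathfrak k$, as a list of equations $c(T)=0$. Each linear form $c$ can be taken homogeneous in weight.

For the structure function, each $c(T)$ is a constant linear combination of components of $C$ and $\Gamma$. Indeed, $T(L,L)\subset L$ because $\Lambda(t)$ is integrable. The vectors $T(v_a^{n_a},v_b^{n_b})$ modulo $L^+$ are the components of $\Gamma$. Next put $Y_a=d\pi_t(E_a^{(n_a)})$. By (1.2),
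$$H_{pp}=\sum_aY_a\otimes Y_a.\tag{2.3}$$
For $y\in L$, the derivative of $Y_a$ along the vertical vector $Ey$ is $d\pi_t\,E\,T(y,v_a^{n_a})$. Differentiating (2.3) along $Ey$ shows that $C$ consists of the vectors $T(y,v_a^{n_a})$ modulo $L^+$ and the symmetric part of $A(y)$.

Now differentiate $c(T)$ in time $j$ times and use (2.2). This expresses $c(f^j\cdot T)$ through terms of the form stated in the lemma and components of $T$ of strictly lower weight. The latter have coefficients polynomial in the $\rho^{(l)}$.

Add to the forms $T\mapsto c(f^j\cdot T)$ the homogeneous forms that express orthogonality to $\delta\operatorname{Hom}(V,\mathfrak h)$. By Proposition 2, all these forms together span $\mathcal T^*$. So a component of weight $d$ is a combination of such forms of weight $d$. Induction on $d$ completes the proof. $\Box$

We now construct the parallelism. Through a given point of $\mathcal F$, choose a family of canonical frames with $T\perp\delta\operatorname{Hom}(V,\mathfrak k)$ at that point. The first jet of this family is unique by Lemma 1(a). This defines a principal connection for each $t$.

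Let $\hat u$ be the horizontal lift of $Eu$, and let $\kappa^*$ be the fundamental field of $\kappa\in\mathfrak k$. The fields $\partial_t$, $\hat u$, $\kappa^*$ form the parallelism. Brackets with $\kappa^*$ have constant coefficients, and
$$[\partial_t,\hat u]=\big((f+\rho)u\big)^{\wedge}+\Omega_1(u)^*,\qquad[\hat u,\hat y]=T(u,y)^{\wedge}+\Omega_2(u,y)^*.$$
Lemma 2 gives the required expression for $T$. The Jacobi identities for $(\partial_t,\hat u,\hat y)$ and $(\hat u,\hat y,\hat z)$ express $\delta\Omega_1$ and the cyclic sum of $\Omega_2(u,y)z$ polynomially through $\rho$, $T$ and their derivatives. Lemma 1 then gives $\Omega_1$ and $\Omega_2$.

An equivalence of problems preserves this construction. Conversely, a map that preserves $t$ and the parallelism descends locally to a time-independent diffeomorphism of the manifolds of extremals. This diffeomorphism matches the canonical frames and the curvatures. Hence it matches the $\Lambda(t)$, and it matches $\sigma$ by Proposition 1. $\Box$

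## 3. Proof of Theorem 2

The flow of a linear-quadratic problem is affine, so its Jacobi curves are all equivalent. We prove the converse. The main task is to verify the hypotheses of Lemma 2 with $\Gamma=0$ and with $\mathfrak h$ the stabilizer of the curvatures.

**Step 1. Preliminary choices.** Fix $\lambda_0\in N$. The curvatures of nearby extremals lie in a single compact $K$-orbit, inside a finite-dimensional space of functions of $t$. So near $\lambda_0$ we can choose a smooth family of canonical frames whose curvatures do not depend on $\lambda$. Thus $\partial\rho=0$.

Put $\varepsilon=\bigwedge_{a,\,i<n_a}E_a^{(i)}$. Every subinterval of $I$ contains a relatively compact open interval $J$ with the following properties.

- (J1) The subalgebra $\mathfrak h\subset\mathfrak k$ of matrices that commute with all derivatives $(R^j)^{(l)}(t)$, $l\ge0$, is the same for all $t\in J$.
- (J2) On $J$, the tensor $\varepsilon\otimes\varepsilon$ satisfies a monic linear differential equation whose coefficients are smooth functions of $t$ alone.

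For (J1), let $\mathfrak h_l(t)$ be the commutant of the derivatives of order at most $l$. Choose $(l,t)$ for which its dimension is least. Near this $t$ the dimension is constant and $\mathfrak h_l=\mathfrak h_{l+1}=\cdots$. Differentiating the commutation relations shows that the derivative of a section of $\mathfrak h_l$ is again a section. So $\mathfrak h_l$ is constant.

For (J2), note that the components of the derivatives of $\varepsilon\otimes\varepsilon$ in the frame $E$ depend only on $t$. Work near an instant where the initial string of linearly independent derivatives is longest.

After shrinking $J$, choose a coordinate domain $B\subset M$ such that $\lambda_0$ stays over $B$ during $\bar J$, and every fibre over $J\times B$ is met by extremals of our family. The family then meets each of these fibres in an open set.

The spaces $\Lambda^{(i)}$ are spanned by time derivatives of the fields $\partial_{p_k}$, and these derivatives are polynomial in $p$. Hence the dimensions given by our Young diagram are the maximal ones on every fibre. The set $\mathcal G\subset J\times T^*B$ where they are attained is open, and it is dense in each fibre. Canonical frames are defined locally on $\mathcal G$.

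**Step 2. Dependence on the covector.** We show that the canonical tensors are rational in $p$, with one common denominator. We use the Laurent expansion of the Jacobi curve, as in [AZ, ABR].

Write $\Lambda(t+s)=\{\xi+Z(s)\xi:\xi\in\Lambda(t)\}$, where $Z(s)$ takes values in $\{dp=0\}$. Put $S(s)(\xi,\eta)=\sigma(Z(s)\xi,\eta)$. In the coordinates $p$, the Taylor coefficients of $S$ at $s=0$ are polynomials in $p$, smooth in $(t,x)$. Let $\Delta$ be the coefficient of $s^{\,n_1^2+\dots+n_r^2}$ in $\det S$.

At a point of $\mathcal G$ we have
$$\frac{dS}{ds}=\sum_ab_a\otimes b_a,\qquad b_a(\xi)=\sigma\big(E_a^{(n_a)}(t+s),\,\xi+Z(s)\xi\big).$$
In particular $|Z(s)\xi|\le c\int_0^s|b(\xi)|$. By (1.2), Taylor's formula and Gronwall's inequality,
$$b_a\big(E_b^{(j)}\big)=\pm\delta_{ab}\frac{s^{n_b-1-j}}{(n_b-1-j)!}+O(s^{n_b-j}),\qquad j<n_b .$$
Therefore
$$S(s)\big(E_a^{(i)},E_b^{(j)}\big)=s^{(n_a-i)+(n_b-j)-1}\big(\delta_{ab}\,\mathsf H^{n_a}_{ij}+O(s)\big),\tag{3.1}$$
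where the $\mathsf H^n$ are constant positive definite Gram matrices. It follows that $\Delta>0$ on $\mathcal G$ and that
$$\varepsilon\otimes\varepsilon=\mathrm{const}\cdot\Delta^{-1}\,\varpi\otimes\varpi,\qquad\varpi=\partial_{p_1}\wedge\dots\wedge\partial_{p_m}.\tag{3.2}$$

Call a tensor field on $\mathcal G$ *admissible* if its components in the coordinates $(x,p)$ are polynomials in $p$, smooth in $(t,x)$, divided by a power of $\Delta$. Products, contractions and time derivatives of admissible fields are admissible.

**Lemma 3.** *For all $n,i,j,l$ the following tensors are admissible:*
$$\Pi_n^{ij}=\sum_{n_a=n}E_a^{(i)}\otimes E_a^{(j)},$$
$$\sum_{n_a=n}Y_a\otimes Y_a,\qquad\sum_{a,b}(R^j_{ab})^{(l)}\,Y_a\otimes Y_b.\tag{3.3}$$

**Proof.** Identify $u\otimes y$ with the operator $z\mapsto\sigma(y,z)u$. Let $W_n$ be the span of the $E_a^{(i)}$ with $n_a>n$ and $i<2n_a$. By (1.2) it is a symplectic subspace. Put
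$$Z_n=\sum_{n_a>n}\ \sum_{i<2n_a}(-1)^{n_a-1-i}E_a^{(i)}\otimes E_a^{(2n_a-1-i)} .$$
Again by (1.2), $Z_n$ is unipotent on $W_n$ and zero on the skew-orthogonal complement $W_n^\angle$. So $(1-Z_n)^{2m}$ is the projector onto $W_n^\angle$ along $W_n$.

We treat $\Pi_n^{ij}$ by descending induction on $n$. By the induction hypothesis, this projector is admissible. So is the coefficient of $s^{1-2n}$ in $S(s)^{-1}\in\Lambda\otimes\Lambda$. By (3.1), that coefficient is a positive constant multiple of $\Pi_n^{00}$ plus terms with a factor in $W_n$. Projecting both factors shows that $\Pi_n^{00}$ is admissible.

Let $n_b=n$. By (1.2), the operator $(-1)^{n-1}(\Pi_n^{00})^{(2n-1)}$ fixes $E_b$ and multiplies $E_b'$ by $1-2n$. Hence some admissible operator fixes all these $E_b$ and kills all $E_b'$. Applying it to the second factor of $(\Pi_n^{i0})'$ gives $\Pi_n^{i+1,0}$. The remaining cases follow from $\Pi_n^{i,j+1}=(\Pi_n^{ij})'-\Pi_n^{i+1,j}$.

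Finally, $Z_0$ is unipotent on the whole space, so $Z_0^{-1}$ is admissible. Moreover,
$$R^j_{ab}=\pm\sigma\big(E_b^{(2n_b-1-j)},Z_0^{-1}E_a^{(2n_a)}\big).$$
Thus the tensors (3.3) are projections of contractions of the $\Pi_n^{ij}$ with $\sigma$ and with derivatives of $Z_0^{-1}$. $\Box$

By (2.3), the $Y_a$ form an orthonormal basis of $D$. On an open subset of each fibre, the squared norms of the tensors (3.3) equal given functions of $t$. These squared norms are rational in $p$, so
$$\text{on all of }\mathcal G,\text{ the norms of the tensors (3.3) depend only on }t.\tag{3.4}$$

**Step 3. The distribution $D$ is involutive.** By (3.4), each derivative of the curvatures is bounded on $\mathcal G$. This has two consequences.

First, an extremal that starts in $\mathcal G$ stays in $\mathcal G$ as long as it stays over $J\times B$. Indeed, by (1.3) its canonical frame would extend smoothly, as a basis, to the first exit time. The spaces $\Lambda^{(i)}$ would then still have the maximal dimensions at that time.

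Second, there is $\tau_0>0$ such that the second variation with fixed ends is nonnegative on every such arc of duration at most $\tau_0$. To see this, use the canonical frame at the initial time $t_0$. In this frame $\sigma$ ranges over a compact set of symplectic forms, and $\Lambda(t)\to L$ uniformly as $t\to t_0$. So, for a uniform time, all the $\Lambda(t)$ are transversal to one Lagrangian subspace. That subspace gives a solution of the Riccati equation on the arc, and completing the square gives nonnegativity.

We now use oscillating variations, as in the proof of the Goh condition [AS]. Suppose that $\eta$ annihilates $D$ at $(t_0,x_0)\in J\times B$, and that the matrix $G_{ij}=\langle\eta,[X_i,X_j]\rangle$ is nonzero. For large $\omega$, take an extremal that starts at time $t_0$ from a covector of $\mathcal G$ over $x_0$, within distance $1$ of $\omega\eta$.

Put $s=\omega(t-t_0)$, $P=p/\omega$ and $u_i=h_i$. For bounded $P$ and $u$, the derivatives of $t,x,P$ in $s$ are $O(1/\omega)$, while
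$$\frac{du_i}{ds}=\Big\langle P,\ \partial_tX_i+\Big[X_0+\sum_ju_jX_j,\,X_i\Big]\Big\rangle+O(1/\omega).$$
The limiting equation for $u$ is affine, and the initial value of $u$ is bounded. So on any fixed interval $0\le s\le s_0$ the control stays bounded, and $(t,x,P)\to(t_0,x_0,\eta)$ uniformly.

Let $(\xi,\zeta)$ be a variation of $(x,u)$ satisfying the linearized control system. The second variation is
$$Q=\int\Big(|\zeta|^2-2\sum_i\zeta_i\langle p,(\partial_xX_i)\xi\rangle+O(\omega)|\xi|^2\Big)dt .$$
Take $\xi(t_0)=0$ and $\zeta=d\psi/ds$, where $\psi\in C_c^\infty((0,s_0),\mathbb R^r)$. Then $\omega\xi\to\sum\psi_jX_j(t_0,x_0)$, and
$$\omega Q\ \longrightarrow\ \int\Big|\frac{d\psi}{ds}\Big|^2ds+\int\sum_{i,j}G_{ij}\frac{d\psi_i}{ds}\,\psi_j\,ds .$$
The second integral takes both signs. Stretching $\psi$ in $s$ leaves it unchanged and makes the first integral tend to zero. So the limit is negative for some $\psi$.

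Choose $s_0$ so large that $(0,s_0)$ contains $m+1$ disjoint translates of the support of this $\psi$. For large $\omega$, the form $Q$ is negative definite on the span of the translates. Some nonzero element of this span has $\xi=0$ at the final time. This is a contradiction once $s_0/\omega\le\tau_0$.

Hence $\Gamma=0$. Since also $C=0$, the structure function satisfies (2.1) for $t\in J$ and $\lambda$ near $\lambda_0$.

**Step 4. The equality $E_a(\log\Delta)=0$.** We need a lemma on binary forms, which is proved in Section 4.

**Lemma 4.** *Let $\alpha,\beta,\gamma$ be positive integers, and put $z=x+y$. Let $\phi$ be a linear functional on the forms of degree $d$ in $x,y$. Suppose that $\phi(x^iy^lz^j)=0$ in each of the following cases:*

- *(i) $i\ge2\alpha$ or $l\ge2\gamma$;*
- *(ii) $i<\alpha$, $l<\gamma$ and $j<\beta$;*
- *(iii) $i\le\alpha$, $l\le\gamma$ and $j\le\beta-2$.*

*(a) If $d\le2\beta-2$, then $\phi=0$.*

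*(b) If $\beta=\gamma$ and $d=2\beta-1$, then $\phi(y^{d-j}z^j)$ is the same for all $0\le j<\beta$.*

Fix an extremal near $\lambda_0$. Suppose that all components of $T$ of order less than $q$ vanish on $J$. By (2.2), the components of $f\cdot T$ of order $q-1$ vanish as well.

For rows $a,b,c$ and $i+l+j=q+2n_b-1$, put
$$\phi(x^iy^lz^j)=\text{the coefficient of }v_b^{2n_b-1-j}\text{ in }T(v_a^i,v_c^l),$$
with the value zero if an index is out of range. The vanishing just noted says that $\phi$ kills the multiples of $z-x-y$. By (2.1), $\phi$ satisfies the hypotheses of Lemma 4 with $(\alpha,\beta,\gamma)=(n_a,n_b,n_c)$.

By part (a) and induction on $q$, all components of $T$ of negative order vanish. Now take $q=0$ and $c=b$, and apply part (b). For $l\ge n_b$, the coefficient of $v_b^l$ in $T(v_a^0,v_b^l)$ equals $A(v_a^0)_{bb}$, which is zero. Thus $T(v_a^0,\cdot)$ has trace zero on $V/L$.

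This trace is the derivative along $E_a$ of the logarithm of the coordinate volume of the basis $d\pi_t(E_b^{(l)})$, $n_b\le l<2n_b$, of $T_xM$. By (1.2) and (3.2), that volume is $\mathrm{const}\cdot\Delta^{1/2}$. Hence
$$E_a(\log\Delta)=0\quad\text{for all }a.\tag{3.5}$$

**Step 5. The function $\Delta$ does not depend on $p$.** We study the logarithmic time derivative of $\Delta$, which is a multiple of the volume invariant of [ABP]. By (J2) and (3.2), there is an identity
$$\sum_{i\le q}c_i(t)\big(\Delta^{-1}\varpi\otimes\varpi\big)^{(i)}=0,\qquad c_q=1 .$$
After denominators are cleared it is polynomial in $p$, so it holds on all of $J\times T^*B$.

Pass to Taylor series at a point $(t_0,x_0)$, that is, to the factorial ring $\mathbb R[[t-t_0,x-x_0]][p]$. Let $\mathfrak p$ be a prime factor of $\Delta$. Suppose that $\mathfrak p$ does not divide $\mathfrak p'$. Then each differentiation raises the order of the pole of $\Delta^{-1}$ along $\mathfrak p$ by exactly one. So the term $(\Delta^{-1})^{(q)}\varpi\otimes\varpi$ has a higher pole than all other terms of the identity, which is impossible. Hence $\mathfrak p$ divides $\mathfrak p'$ for every prime factor, and $\Delta'=\ell\Delta$ for an element $\ell$ of the ring.

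Complete $X_1,\dots,X_r$ to a frame, and let $h_1,\dots,h_m$ be the corresponding fibre coordinates. Give $h_1,\dots,h_r$ degree $1$ and the other $h_i$ degree $2$. Since $D$ is involutive, $h_i'$ has degree at most $2$ for $i\le r$. For $i>r$ it has degree at most $3$. The time derivative of a function of $(t,x)$ has degree at most $1$. So differentiation raises degrees by at most one, and $\ell$ has degree at most one.

Thus on each fibre $(\log\Delta)'$ is an affine function of $h_1,\dots,h_r$. It is therefore killed by the vectors $E_a^{(j)}$, $j\le n_a-2$, which span $\ker H_{pp}$. Starting from (3.5), the formula
$$E_a^{(j+1)}(\log\Delta)=\big(E_a^{(j)}(\log\Delta)\big)'-E_a^{(j)}\big((\log\Delta)'\big)$$
shows by induction that all of $\Lambda(t)$ kills $\log\Delta$. Since $\Delta$ is a polynomial in $p$, it is constant on each fibre met by the extremals near $\lambda_0$.

**Step 6. The flat connection.** On these fibres the tensors (3.3) are now polynomial in $p$. They are bounded by (3.4), so they do not depend on $p$.

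In the basis $Y_a$, their matrices do not depend on $\lambda$. The derivative of $Y_a$ along $Ey$, $y\in L$, is $\sum_bA(y)_{ab}Y_b$. So $A(y)$ commutes with all these matrices. By (J1), this means that $A(y)\in\mathfrak h$.

Fix $t_0\in J$ and an extremal $\lambda$ near $\lambda_0$. Rotate the frames by a function with values in $\exp\mathfrak h$, equal to $1$ at $\lambda$, so that $T(t_0,\lambda)\perp\delta\operatorname{Hom}(V,\mathfrak h)$. On $J$, this rotation preserves the conditions $\partial\rho=0$ and $A(y)\in\mathfrak h$. Lemma 2 shows that the new structure function vanishes at $(t_0,\lambda)$. So for the original frames
$$T(t_0,\cdot)=\delta\kappa,$$
where $\kappa$ is a smooth function with values in $\operatorname{Hom}(V,\mathfrak h)$.

Define a connection near $\lambda_0$ by $\nabla_{Eu}Ey=E\kappa(u)y$, where $E=E(t_0)$. It has no torsion. It is flat by the first Bianchi identity and Lemma 1(b). It preserves $\sigma$, because by Proposition 1 the coefficients of $\sigma$ in the frame are constant and $\mathfrak h$-invariant.

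For $t\in J$ we have $E(t)=E(t_0)\Phi(t)$, where $\Phi(t)$ does not depend on $\lambda$ and commutes with $\mathfrak h$. So $\nabla$ also preserves $\Lambda(t)$ and the Riemannian metric $g_t$ on $N$ for which $E(t)$ is orthonormal.

The metrics $g_t$ are canonically defined for all $t\in I$. Let $\nabla^t$ be their Levi-Civita connections. We have shown that at $\lambda_0$, for a dense set of instants $t$, the connection $\nabla^t$ has zero curvature, preserves $\sigma$ and $\Lambda(t)$, and satisfies $\partial_t\nabla^t=0$. By continuity this holds for all $t$, and $\lambda_0$ was arbitrary. Hence $N$ carries a single flat torsion-free connection $\nabla$ for which $\sigma$ and all the $\Lambda(t)$ are parallel.

An affine chart identifies a neighbourhood of $\lambda_0$ symplectically with an open set in $T_{\lambda_0}N$, and it makes every $\Lambda(t)$ a constant distribution. The manifold of extremals of any linear-quadratic problem with the same Jacobi curve has exactly this form. Such a problem exists: take the second variation along $\lambda_0$. This proves the equivalence.

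If the problem is autonomous, then $g_t$, viewed as a metric on an open subset of $T^*M$, does not depend on $t$. The equation $\partial_t\nabla^t=0$ on $N$ then says that $\vec H$ is an affine vector field. Choose affine Darboux coordinates $(P,Q)$ in which the fibres are $Q=\mathrm{const}$. In these coordinates $H$ is a polynomial of degree at most two. Theorem 2 is proved. $\Box$

**Proof of Corollary 2.** A time shift of an extremal is an extremal, so the Young diagram is constant. We may assume that $M$ is simply connected. Then $(P,Q)$ extends to an affine map $T^*M\to\mathbb R^{2m}$. The map $Q$ descends to a local diffeomorphism $M\to\mathbb R^m$, and $p\,dx-P\,dQ=dF$ for a function $F$ on $M$.

Fix $x\in M$ and a small $t>0$. The map $p\mapsto Q\big(e^{t\vec H}(x,p)\big)$ is affine, and it is invertible by (3.1). Therefore $Q:M\to\mathbb R^m$ has a smooth section. The image of this section is open and closed, so $Q$ is a diffeomorphism. $\Box$

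## 4. Proofs of Lemma 4 and Proposition 2

**Proof of Lemma 4.** For $\beta=1$, part (a) follows from (ii) and part (b) is empty. Let $\beta\ge2$.

We first note a general fact. Take the monomials $x^iy^lz^j$ of degree $d$ with $i\le A$, $l\le B$, $j\le C$, and suppose that there is at least one. Then they span all forms of degree $d$ divisible by their greatest common divisor. Indeed, after dividing by this divisor we may assume that $d\le A+B,\ A+C,\ B+C$. If $d>0$, one of the bounds is positive, say $A$. By induction on $d$, applied to $(A-1,B,C)$, the span contains all multiples of $x$. It also contains a monomial not divisible by $x$, which proves the fact.

Suppose that $d>\alpha+\beta+\gamma-2$. This can happen only in case (a). Then $\beta>\alpha+\gamma$ and $d\ge2\alpha+2\gamma$, so $\phi=0$ by (i).

Otherwise there are monomials of type (iii). Writing $s_+=\max(s,0)$, their greatest common divisor is $x^{i_0}y^{l_0}z^{j_0}$, where
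$$i_0=(d-\gamma-\beta+2)_+,\qquad l_0=(d-\alpha-\beta+2)_+,\qquad j_0=(d-\alpha-\gamma)_+ .$$
Put $\phi_i=(-1)^i\phi(x^iy^{d-i})$. By the general fact, on the range $i_0\le i\le d-l_0$ the sequence $\phi_i$ is a polynomial in $i$ of degree less than $j_0$.

By (i), $\phi_i=0$ for $i\le d-2\gamma$ and for $i\ge2\alpha$. Either these zeros fill the range, or their number in the range is
$$\min(d-2\gamma+1,\ \beta-\gamma-1)_++\min(d-2\alpha+1,\ \beta-\alpha-1)_+ .$$
In case (a) this number is at least $(d/2-\gamma)_++(d/2-\alpha)_+\ge j_0$. In case (b) it equals $j_0$. So $\phi_i=0$ on the whole range.

In case (a), if $0\le i<i_0$, then $\beta>\gamma$ and hence $i\le d-2\gamma$. Similarly, $d-l_0<i\le d$ implies $i\ge2\alpha$. Thus $\phi=0$. In case (b) the range contains $1,\dots,\beta-1$, so $\phi(y^{d-j}z^j)=\phi_0$ for $j<\beta$. $\Box$

**Proof of Proposition 2.** The second assertion follows from the first. For $T=\delta\kappa$, the matrices $A(y)$ of $f^j\cdot T$ are $\pm\kappa(f^jy)$, and the spaces $f^jL$ span $V$.

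To prove the first assertion, make each $V_a=\operatorname{span}\{v_a^i\}$ an irreducible $\mathfrak{sl}_2$-module with lowering operator $f$ and raising operator $e$. Put $\mu=n_a-\frac12-i$. Rescale the vectors $v_a^i$ by positive factors to vectors $\xi_\mu$ such that $\xi_{1/2}=v_a^{n_a-1}$ and
$$f\xi_\mu=\sqrt{n_a^2-(\mu-\tfrac12)^2}\ \xi_{\mu-1},\qquad e\xi_\mu=\sqrt{n_a^2-(\mu+\tfrac12)^2}\ \xi_{\mu+1}.$$
In this proof, "weight" means the $\mathfrak{sl}_2$-weight $\mu$.

The conditions (2.1) define a graded subspace of $\mathcal T$. It is stable under $e$, because $e$ maps $L^+$ into $L$. Hence the space $\mathcal S$ of all $T$ that satisfy the hypothesis is an $\mathfrak{sl}_2$-submodule. It contains $\delta\operatorname{Hom}(V,\mathfrak k)$. By Lemma 1(a), it suffices to show that $\dim\mathcal S\le2m\dim\mathfrak k$.

Consider the functionals $p_{c;ab}=A(v_c^{n_c-1})_{ab}\in\mathcal S^*$, which are skew in $a,b$. The bound on $\dim\mathcal S$ follows from two claims.

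- **(A)** If $n_a\ne n_b$, then $p_{c;ab}=0$. If $n_a=n_b$, then $p_{c;ab}$ generates a submodule of dimension at most $2n_c$.
- **(B)** The $p_{c;ab}$ generate the module $\mathcal S^*$.

*Notation.* Fix three rows, not necessarily distinct, and relabel them $1,2,3$. Let $\sigma_0$ be the $\mathfrak{sl}_2$-invariant symplectic form on $V$ given by the right side of (1.2). For $\mu=(\mu_1,\mu_2,\mu_3)$ and a cyclic permutation $(i,j,k)$ of $(1,2,3)$, define $[\mu]_k\in\mathcal S^*$ by
$$[\mu]_k(T)=\sigma_0\big(T(\xi^i_{\mu_i},\xi^j_{\mu_j}),\ \xi^k_{\mu_k}\big),$$
where the upper index marks the row. Set $[\mu]_k=0$ if $\mu$ is out of range.

Each $[\,\cdot\,]_k$ defines a homomorphism of modules $V_1\otimes V_2\otimes V_3\to\mathcal S^*$. The images of these maps, over all triples of rows, span $\mathcal S^*$. By (2.1),
$$[\mu]_k=0\quad\text{if all }\mu_l\ge\tfrac12,\quad\text{and also if }\mu_k\ge\tfrac32\text{ and }\mu_i,\mu_j\ge-\tfrac12.\tag{4.1}$$

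The reflection $\xi_\mu\mapsto\xi_{-\mu}$ exchanges $e$ and $f$. By Schur's lemma, on each $V_a$ it is a scalar multiple of the action of one fixed element of $SL_2(\mathbb C)$. Hence $w[\mu]_k=[-\mu]_k$ is a well-defined involution $w$ on the sum of the three images, and $we=fw$.

Put $o=(\frac12,\frac12,\frac12)$, let $\epsilon_1,\epsilon_2,\epsilon_3$ be the unit vectors of $\mathbb R^3$, and set
$$P_{kl}=n_l\,[o-\epsilon_l]_k .$$
Since $A$ is skew, $P_{jk}=P_{kj}=p_{i;jk}$. Denote this functional by $p_i$. Applying $f$ to $[o]_k=0$ gives
$$P_{kk}=-p_i-p_j.\tag{4.2}$$

*Proof of (A).* Let $\theta=ew$, acting on vectors of weight $\frac12$. Using (4.1), we get
$$\theta P_{kk}=n_k\,e\,[\epsilon_k-o]_k=\frac{n_in_k}{n_j}\,p_i+\frac{n_jn_k}{n_i}\,p_j.\tag{4.3}$$

We have $\theta^2=ef$. On the weight $\frac12$ line of an irreducible module of dimension $2n$, this operator equals $n^2$. So $\theta$ is diagonalizable. An eigenvector with eigenvalue $-\nu$ lies in the isotypic component of the irreducible module of dimension $2|\nu|$. Since it is a weight vector, it generates one copy of that module.

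Fix $\nu$, and from now on let $p_1,p_2,p_3$ denote the components in this eigenspace. By (4.2) and (4.3),
$$d_jp_i+d_ip_j=0\quad(i\ne j),\qquad\text{where } d_i=\frac{n_jn_k}{n_i}-\nu.\tag{4.4}$$
The determinant of this system is $\pm2d_1d_2d_3$.

We also need an inequality. Suppose that $p_i\ne0$ or $p_j\ne0$. Then the image of $[\,\cdot\,]_k$ contains an irreducible submodule of dimension $2|\nu|$. So the part of weight $|\nu|-\frac12$ of this image carries a nonzero functional that vanishes on the range of $f$.

Pull this functional back to $V_i\otimes V_j\otimes V_k$, and let $x,y,-z$ stand for $f$ acting on the three factors. We obtain a nonzero functional on binary forms of degree $n_1+n_2+n_3-1-|\nu|$. By (4.1), it satisfies the hypotheses of Lemma 4 with $(\alpha,\beta,\gamma)=(n_i,n_k,n_j)$. Part (a) of that lemma gives
$$n_k+|\nu|\le n_i+n_j.\tag{4.5}$$

We claim that $p_1\ne0$ implies $d_2=0$. Suppose instead that $p_1\neq0$ and $d_2\ne0$. By (4.4), $d_1\ne0$ and $p_2\ne0$. The determinant must vanish, so $d_3=0$, that is, $\nu n_3=n_1n_2$. Inequality (4.5) now holds for all three values of $k$. Adding these inequalities in pairs gives $0<\nu\le n_1,n_2$. On the other hand,
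$$(n_1-\nu)(n_2-\nu)=\nu\,(n_3+\nu-n_1-n_2)\le0 .$$
So $\nu=n_1$ or $\nu=n_2$. In the first case $n_2=n_3$ and $d_2=0$. In the second case $n_1=n_3$ and $d_1=0$. Both are contradictions, and the claim follows.

By symmetry, $p_1\ne0$ implies $d_2=d_3=0$. This means that $n_2=n_3$ and $\nu=n_1$, which proves (A).

*Proof of (B).* Fix $k$. Call $\mu$ *null* if $[\mu]_k$ lies in the submodule generated by the $p_{c;ab}$. We show that every $\mu$ is null.

Applying $w$ shows that $-\mu$ is null whenever $\mu$ is. Applying $e$ or $f$ gives the following rule. Let $\mu$ be null and in range; we call it a *pivot*. If two of the three triples $\mu+\epsilon_l$ are null, then so is the third. The same holds for the three triples $\mu-\epsilon_l$.

Triples whose entries have a common sign are null by (4.1). The triples $\pm(o-\epsilon_l)$ are null by the definition of the $p_i$ and by (4.2).

Next consider $o+\epsilon_l-\epsilon_{l'}$ with $l\ne l'$. For $l=k$ it is null by (4.1). For $l,l'\ne k$, use the pivot $o-\epsilon_{l'}$. For $l'=k$, then use the pivot $o+\epsilon_l$.

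The permutations of $(\frac32,\frac32,-\frac12)$ are obtained from the pivots $(\frac32,\frac32,\frac12)$. Those of $(\frac32,-\frac12,-\frac12)$ are obtained from the pivots $(\frac12,-\frac12,-\frac12)$. In all these cases the pivot is in range if the target is. Thus every triple with *spread* $\max\mu_l-\min\mu_l\le2$ is null.

We finish by induction on the spread. Let $\mu$ be in range, with spread at least $3$ and with entries of both signs. Order the entries so that $\mu_1\ge\mu_2\ge\mu_3$.

If $\mu_1-\mu_2\ge2$, use the pivot $\mu-\epsilon_1$, which is in range because $\mu_1>0$. This pivot and its neighbours $\mu-\epsilon_1+\epsilon_2$ and $\mu-\epsilon_1+\epsilon_3$ have smaller spread, so $\mu$ is null. Otherwise $\mu_2-\mu_3\ge2$, and we use the pivot $\mu+\epsilon_3$ in the same way.

This proves (B), and with it Proposition 2. $\Box$

## 5. Appendix

We derive Proposition 1, following the construction of [Z, ZL].

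For $i>0$ put $\Lambda^{(-i)}=(\Lambda^{(i)})^\angle$. Differentiation induces maps
$$\Lambda^{(i)}/\Lambda^{(i-1)}\to\Lambda^{(i+1)}/\Lambda^{(i)}.$$
They are onto for $i\ge0$, and by duality they are injective for $i\le0$. So the spaces $\Lambda^{(1-n)}/\Lambda^{(-n)}$, $n\ge1$, form a flag in $\Lambda/\Lambda^{(-1)}$. The velocity of the curve is a Euclidean structure on this quotient.

Choose an orthonormal basis adapted to the flag, and lift it to sections $E_a$ of $\Lambda^{(1-n_a)}$. Then
$$\sigma(E_a^{(i)},E_b^{(j)})=\begin{cases}0,&i+j<n_a+n_b-1,\\(-1)^{n_b-1-j}\delta_{ab},&i+j=n_a+n_b-1.\end{cases}\tag{5.1}$$
The Gram matrix of the $E_a^{(i)}$, $i<2n_a$, is therefore triangular and nondegenerate. This gives property 1. It also shows that the spaces $W_n$ from the proof of Lemma 3 are symplectic.

Take the row lengths $n$ in decreasing order. For each $b$ with $n_b=n$, replace $E_b$ by its projection to $W_n^\angle$. By (5.1), the correction lies in $\Lambda^{(-n)}$, so (5.1) is preserved. Differentiating the resulting orthogonality relations gives (1.2) for $n_a\ne n_b$.

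For the rows of length $n$, let $s$ be the skew matrix with entries $\sigma(E_a^{(n)},E_b^{(n)})$. An orthogonal change $E\mapsto k(t)E$ replaces $s$ by $ksk^T-2n\,k'k^T$. Solving a linear differential equation for $k$ makes this matrix zero. This completes (1.2).

For uniqueness, take any frame with properties 1 and 2. Its vectors $E_b$ with $n_b=n$ form a basis of $\Lambda^{(1-n)}\cap W_n^\angle$, orthonormal for the intrinsic form $\sigma(E^{(n)},E^{(n-1)})$. By descending induction on $n$, two such frames differ by a function $k(t)\in K$. The transformation rule for $s$ gives $k'=0$.

To obtain (1.3), expand $E_a^{(2n_a)}$ in the basis. Let $E_b^{(j)}$ be a term of the expansion with the largest $j$. By (1.2), its coefficient is $\pm\sigma(E_a^{(2n_a)},E_b^{(2n_b-1-j)})$. Again by (1.2), this vanishes if $j\ge2n_a$.

Finally, (1.2) and (1.3) express all the numbers $\sigma(E_a^{(l)},E_b)$ as universal polynomials in the curvatures and their derivatives. Differentiation then gives all $\sigma(E_a^{(i)},E_b^{(j)})$. So if two canonical frames have the same curvatures, the linear map that matches them at one instant is symplectic. By (1.3), it matches them at all instants. $\Box$

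## References

[ABP] A. Agrachev, D. Barilari, E. Paoli, *Volume geodesic distortion and Ricci curvature for Hamiltonian dynamics*, Ann. Inst. Fourier 69 (2019), 1187–1228.

[ABR] A. Agrachev, D. Barilari, L. Rizzi, *Curvature: a variational approach*, Mem. Amer. Math. Soc. 256 (2018), no. 1225.

[AG] A. Agrachev, R. Gamkrelidze, *Feedback-invariant optimal control theory and differential geometry, I. Regular extremals*, J. Dynam. Control Systems 3 (1997), 343–389.

[AS] A. Agrachev, Yu. Sachkov, *Control Theory from the Geometric Viewpoint*, Springer, 2004.

[AZ] A. Agrachev, I. Zelenko, *Geometry of Jacobi curves, I, II*, J. Dynam. Control Systems 8 (2002), 93–140, 167–215.

[BR1] D. Barilari, L. Rizzi, *Comparison theorems for conjugate points in sub-Riemannian geometry*, ESAIM Control Optim. Calc. Var. 22 (2016), 439–472.

[BR2] D. Barilari, L. Rizzi, *On Jacobi fields and a canonical connection in sub-Riemannian geometry*, Arch. Math. (Brno) 53 (2017), 77–92.

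[CMW] J. Clelland, C. Moseley, G. Wilkens, *Geometry of optimal control for control-affine systems*, SIGMA 9 (2013), 034.

[DZ] B. Doubrov, I. Zelenko, *Equivalence of variational problems of higher order*, Differential Geom. Appl. 29 (2011), 255–270.

[S] U. Serres, *Control systems of zero curvature are not necessarily trivializable*, arXiv:0902.2332.

[Z] I. Zelenko, *Complete systems of invariants for rank 1 curves in Lagrange Grassmannians*, in: Differential Geometry and its Applications, Matfyzpress, Prague, 2005, 367–382.

[ZL] I. Zelenko, C. Li, *Differential geometry of curves in Lagrange Grassmannians with given Young diagram*, Differential Geom. Appl. 27 (2009), 723–742.
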